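\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\vecl}{vecl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}

\begin{document}
\title{A Fisher Transformation for Correlation Matrices\\ of Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a parametrization of $n\times n$ correlation matrices that has a
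universal standard error, as Fisher's $z$ does when $n=2$. It maps one-to-one
onto $\R^{n(n-1)/2}$ and does not depend on how the variables are ordered. In a
Gaussian sample of size $T>n+2$, its covariance matrix is at most $I/(T-n-2)$,
whatever the dimension and however close the correlation matrix is to being
singular. We also obtain tail bounds, a bias bound and a normal approximation
that are uniform over all non-singular correlation matrices. For $n\ge4$, neither
the matrix logarithm nor any other unrestricted parametrization by an increasing
matrix function of the correlation matrix has a bounded variance.
\end{abstract}

\noindent\textit{Keywords:} Correlation Matrix, Fisher Transformation, Variance
Stabilization, Finite-Sample Inference.

\noindent\textit{JEL Classification:} C12; C13; C58

\section{Introduction}

We construct an unrestricted parametrization of correlation matrices whose
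sampling variance obeys a single bound, the same for all correlation matrices.
The construction has two steps. First the correlation matrix $C$ is rescaled so
that its matrix logarithm, $Z$, has a zero diagonal. Then the large eigenvalues
of $Z$ are damped by a scalar function $f$ that grows like a square root. The
off-diagonal elements of $f(Z)$ form the vector $\zeta=\zeta(C)$. We prove that
$\zeta$ is a diffeomorphism onto $\R^d$, $d=n(n-1)/2$, and that its sample
analogue, based on $T$ Gaussian observations, satisfies
\begin{equation}\label{eq:main}
\var(\hat\zeta)\preceq\frac{1}{T-n-2}\,I_d
\end{equation}
for every non-singular $C$, every $n$ and every $T>n+2$. At $C=I$ the bound is
asymptotically attained in all directions.

Inequality \eqref{eq:main} is a multivariate counterpart of the $1/(T-3)$ rule of
Fisher (1921). Hotelling (1953) stressed that Fisher's transformation both
stabilizes the variance and nearly normalizes the distribution, and the second
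property has a counterpart too. When $T\ge2n+7$, every linear combination of
$\hat\zeta$ whose variance is of order $1/T$ is normal up to a total variation
error of order $T^{-1/2}$. The constant depends neither on $C$ nor on $n$.

Our starting point is Archakov and Hansen (2021), who showed that
$\gamma(C)=\vecl(\log C)$ is an unrestricted and order-invariant parametrization
and proposed it as a generalization of Fisher's transformation. They left open
how much of Fisher's statistical guarantee can be kept when $n>2$. Archakov and
Hansen (2026a) describe this as an elusive problem. They document that
$\hat\gamma$ is close to Gaussian and weakly dependent in many designs, and give
theory that explains the stability of its covariance. Archakov and Hansen (2026b)
show that, in the Box--Cox family, only $\gamma$ stabilizes the covariance to
first order at $C=I$. Other unrestricted parametrizations include those in
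Pinheiro and Bates (1996), the partial correlation vines of Kurowicka and Cooke
(2003), and those in Zwiernik (2025) and Hansen and Tong (2026). Fisher
transformed vine coordinates have stable marginal variances, but they depend on
an ordering. We know of no earlier unrestricted, order-invariant parametrization
with a variance bound that is uniform in $C$ for $n\ge3$, even an asymptotic one.

The first step of the construction is not new. The correspondence between $C$ and
$Z$ is a case of the decomposition of Mostow (1955); see also Porta and Recht
(1994). For correlation matrices it was conjectured by Thanwerdas (2024) and is
stated in Bisson and Pennec (2025) and Archakov and Hansen (2026b). It gives
normal coordinates for the quotient-affine metric studied by Thanwerdas and
Pennec (2021). What is new here is the damping, the global bounds on the first two
derivatives that it makes possible, and their statistical consequences. To pass
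from these bounds to finite samples we use the Pr\'ekopa--Leindler argument of
Bobkov and Ledoux (2000) and the second order Poincar\'e inequality of Chatterjee
(2009).

Section \ref{sec:mot} explains what can and cannot be asked of a multivariate
Fisher transformation. Section \ref{sec:main} contains the main results. Section
\ref{sec:aux} shows that the bound is tight and the damping necessary, Section
\ref{sec:alg} treats computation, and Section \ref{sec:con} concludes. The proofs
are collected in the Appendix.

\section{Motivation}\label{sec:mot}

Let $\mathcal C_n$ be the set of non-singular $n\times n$ correlation matrices,
and let $\hat C$ be the sample correlation matrix of $T$ independent Gaussian
vectors. For a smooth map $\psi:\mathcal C_n\to\R^d$, write $\Omega_\psi(C)$ for
the asymptotic covariance matrix of $\sqrt T\{\psi(\hat C)-\psi(C)\}$. When
$n=2$, Fisher's $z=\tanh^{-1}\rho$ has three properties: 1) it maps one-to-one
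onto $\R^d$; 2) it treats the variables symmetrically; and 3) $\Omega_z\equiv1$.
The third is the reason the transformation is used in inference, since it gives a
standard error that involves no unknown parameter.

Two obstacles arise in higher dimensions.

\begin{prop}\label{prop:imp}
(i) If $n\ge3$, no smooth map has $\Omega_\psi\equiv I_d$.

(ii) Let $n\ge4$, let $h$ be smooth and increasing on $(0,\infty)$, and let
$\psi(C)=\vecl h(C)$, where $h$ acts on the eigenvalues. If $\psi$ maps onto
$\R^d$, then $\sup_C\lambda_{\max}(\Omega_\psi(C))=\infty$. In particular this
holds for $\gamma$.
\end{prop}

Part (i) is an instance of the curvature obstruction to covariance stabilization;
see Holland (1973). It suggests replacing the third property by the one-sided
requirement
\[
\Omega_\psi(C)\preceq I_d\quad\text{for all }C,\qquad\Omega_\psi(I)=I_d.
\]
This keeps what matters in practice. The standard error $1/\sqrt T$ is valid for
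every normalized linear combination, and no $d\times d$ covariance matrix has to
be estimated. Part (ii) shows that the requirement cannot be met by replacing the
logarithm of $C$ with another increasing function. The matrix must first be
rescaled.

\section{Theoretical Framework and Main Results}\label{sec:main}

We write $\ip AB=\tr(A'B)$, $\|A\|$ for the Frobenius norm, $\|A\|_\op$ for the
spectral norm, and $|a|$ for the Euclidean norm of a vector. A symmetric matrix
is \emph{hollow} if its diagonal is zero. The operator $\off(\cdot)$ sets the
diagonal to zero, and $\vecl(\cdot)$ stacks the elements below it. Scalar
functions act on symmetric matrices through their eigenvalues. The correlation
matrix of a positive definite $\Sigma$ is $\corr(\Sigma)$, and maps defined on
$\mathcal C_n$ are extended by $\psi(\Sigma)=\psi(\corr\Sigma)$. Let
\[
L(x)=\log\bigl(e^{-\diag(x)/2}\,C\,e^{-\diag(x)/2}\bigr),\qquad x\in\R^n.
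\]

\begin{lem}[Mostow]\label{lem:mostow}
For each $C\in\mathcal C_n$ there is exactly one $x^*$ for which $Z(C):=L(x^*)$
is hollow. The map $C\mapsto Z(C)$ is a diffeomorphism onto the hollow matrices,
with inverse $Z\mapsto\corr(e^Z)$.
\end{lem}

\begin{defn}[Damping function]
A smooth odd function $f:\R\to\R$ is \emph{admissible} if $f'>0$, $f'(0)=1$, $f$
is concave and unbounded on $[0,\infty)$, $f''$ is bounded, and
\begin{equation}\label{eq:adm}
f(t)^2\le2t\tanh t-t^2\sech^2t\qquad\text{for all }t.
\end{equation}
\end{defn}

\begin{defn}[The transformation]
For an admissible $f$, let $\zeta(C):=\vecl f(Z(C))$.
\end{defn}

\begin{lem}\label{lem:ex}
The function $f_0(t)=\mathrm{sign}(t)\sqrt{2\log\cosh t}$ is admissible. There is
also an admissible $f_1$ with $f_1(t)=t$ for $|t|\le1.48$.
\end{lem}

When $n=2$, the off-diagonal element of $Z$ is Fisher's $z$, and $\zeta=f(z)$.
With $f_1$ this is Fisher's transformation itself for $|\rho|\le0.9$. With $f_0$
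it is $\mathrm{sign}(\rho)\sqrt{-\log(1-\rho^2)}$, the signed root of twice the
mutual information. From here on $f$ is admissible unless we say otherwise.

\subsection{Main Theoretical Results}

\begin{thm}\label{thm:bij}
The map $\zeta$ is a diffeomorphism from $\mathcal C_n$ onto $\R^d$.
\end{thm}

The next result is deterministic, and it drives all the others.

\begin{thm}\label{thm:lip}
Let $\Sigma_0$ and $\Sigma_1$ be positive definite, let $e^{y_1},\dots,e^{y_n}$
be the eigenvalues of $\Sigma_0^{-1}\Sigma_1$, and let $\bar y$ be the average of
the $y_k$. Then
\begin{equation}\label{eq:lip}
|\zeta(\Sigma_1)-\zeta(\Sigma_0)|^2\le\frac12\sum_{k=1}^n(y_k-\bar y)^2.
\end{equation}
Moreover, $\Omega_\zeta(C)\preceq I_d$ for every $n$ and every
$C\in\mathcal C_n$, with equality at $C=I$.
\end{thm}

The idea of the proof is as follows. Sampling noise changes the scaling $x^*$,
and a change in scaling rotates the eigenvectors of $Z$. The effect of the
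rotation on $Z$ is proportional to the gaps between the eigenvalues. The same
mechanism makes the variance of $\hat\gamma$ unbounded. For $Z$, however, the
change in scaling is diagonal and the change in $Z$ is hollow, so the two are
orthogonal. This limits the amplification to the square root of the gap, in every
dimension, and \eqref{eq:adm} removes what remains.

\subsection{Invariance Properties}

\begin{prop}\label{prop:inv}
Let $F(C)=\off f(Z(C))$, so that $\zeta=\vecl F$. Then $F(PCP')=PF(C)P'$ for
every signed permutation matrix $P$, $F(C_1\oplus C_2)=F(C_1)\oplus F(C_2)$, and
$F(\corr(C^{-1}))=-F(C)$.
\end{prop}

Relabeling the variables therefore only relabels the elements of $\zeta$. Since
$F$ is one-to-one, $C$ and $F(C)$ are invariant under the same permutations, so
equicorrelation and block structures are linear restrictions on $\zeta$.

\subsection{Finite-Sample Distribution of $\hat\zeta$}

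Let $\hat\zeta=\zeta(\hat C)$, where $\hat C$ is computed from $T$ independent
draws from an $n$-variate normal distribution with any mean and any non-singular
covariance matrix.

\begin{thm}\label{thm:var}
Let $N=T-n-2>0$. For every $C\in\mathcal C_n$:

(i) $\var(\hat\zeta)\preceq I_d/N$.

(ii) For every 1-Lipschitz function $g:\R^d\to\R$ and every $x>0$,
\[
\Pr\{g(\hat\zeta)-\E g(\hat\zeta)\ge x\}\le
\exp\Bigl(-\frac{Nx^2}{2+\sqrt2\,x}\Bigr).
\]
\end{thm}

\begin{thm}\label{thm:clt}
There is a constant $K$, depending only on $\sup|f''|$, such that the following
holds for all $n\ge2$, $T\ge2n+7$ and $C\in\mathcal C_n$.

(i) $|\E\hat\zeta-\zeta|\le Kn^{3/2}/T$.

(ii) For every unit vector $a\in\R^d$, with $\sigma^2=T\var(a'\hat\zeta)$,
\[
d_{\mathrm{TV}}\Bigl(\sqrt T\,a'(\hat\zeta-\E\hat\zeta),\,
\mathcal N(0,\sigma^2)\Bigr)\le\frac{K}{\sigma^2\sqrt T}.
\]
\end{thm}

Part (i) bounds the norm of the whole bias vector. It is smaller than the scale
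of the noise, $\sqrt{d/T}$, by a factor of order $\sqrt{n/T}$. The theorems lead
to procedures in which no nuisance parameter is estimated.

\begin{cor}\label{cor:inf}
(i) Let $T>n$, let $e^{y_k}$ be the eigenvalues of a Wishart$_n(T-1,I)$ matrix,
and let $q_\alpha$ be the $1-\alpha$ quantile of $\frac12\sum_k(y_k-\bar y)^2$.
Then $\Pr\{|\hat\zeta-\zeta|^2\le q_\alpha\}\ge1-\alpha$ for every $C$.

(ii) Let $\hat\zeta^{(1)}$ and $\hat\zeta^{(2)}$ come from independent samples of
size $T>n+2$ with the same $C$ and arbitrary means and variances. Then
\[
\Pr\Bigl\{\max_j|\hat\zeta^{(1)}_j-\hat\zeta^{(2)}_j|\ge x\Bigr\}
\le2d\exp\Bigl(-\frac{Nx^2}{4+\sqrt2\,x}\Bigr).
\]

(iii) Let $T\ge2n+7$ and $|a|=1$. The interval
$a'\hat\zeta\pm\Phi^{-1}(1-\alpha/2)/\sqrt N$ covers $a'\zeta$ with probability
at least $1-\alpha-K_\alpha\sqrt{n^3/T}$, where $K_\alpha$ depends only on
$\alpha$ and $f$.

(iv) Let $T\ge2n+7$. If $\zeta$ lies in a given subspace of dimension $k$, the
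projection $\tilde\zeta$ of $\hat\zeta$ on it satisfies
$\E|\tilde\zeta-\zeta|^2\le k/N+K^2n^3/T^2$.
\end{cor}

The test of equal correlation matrices in (ii) controls its level in finite
samples, also when $n$ is proportional to $T$. The restricted estimate in (iv)
always corresponds to a valid correlation matrix, by Theorem \ref{thm:bij}.

\section{Auxiliary Results and Properties}\label{sec:aux}

\subsection{Tightness of the Bound}

A variance can always be reduced by shrinking the coordinates. The next result
shows that little is given away here.

\begin{prop}\label{prop:tight}
(i) If all but $k$ eigenvalues of $Z(C)$ lie in $[-r,r]$, then all but at most
$kn$ of the $d$ eigenvalues of $\Omega_\zeta(C)$ lie in
$[\{f'(r)\,r/\sinh r\}^2,\,1]$.

(ii) Every smooth $\psi$ with $\Omega_\psi\preceq I_d$ on $\mathcal C_n$
satisfies $|\psi(C)-\psi(I)|\le|\vecl Z(C)|$. For $\zeta$ with $f=f_1$, equality
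holds whenever $\|Z(C)\|_\op\le1.48$.
\end{prop}

With $k=0$, part (i) gives $\Omega_\zeta=I_d+O(\|Z\|_\op^2)$, uniformly in $n$.
For an equicorrelation matrix with fixed $\rho\in(0,1)$ we can take $k=1$ and
$r=O(n^{-1}\log n)$. All but $n$ eigenvalues of $\Omega_\zeta$ then tend to one
as $n$ grows, and none exceeds one.

\subsection{The Role of the Damping}

The undamped coordinates, $\vecl Z$, have a closed-form inverse and equal
Fisher's $z$ for all $\rho$ when $n=2$. Their worst-case variance can be found
exactly. Define
\[
p(u)=\frac{\coth u}{u}-\frac1{\sinh^2u}.
\]
This function decreases from $2/3$ to $0$ on $(0,\infty)$, and it equals $1/2$ at
$u_*\approx1.606$.

\begin{prop}\label{prop:undamped}
(i) Let $2U=\lambda_{\max}(Z)-\lambda_{\min}(Z)$. Then
$\Omega_{\vecl Z}\preceq M(U)I_d$, where $M(U)=1$ for $U\le u_*$ and
\[
M(U)=\frac{1}{4p(U)\{1-p(U)\}}\qquad\text{for }U>u_*.
\]
For every $n\ge4$ and $U>u_*$, some $C$ has
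$\lambda_{\max}(\Omega_{\vecl Z})=M(U)$.

(ii) Let $n\ge4$, let $f$ be any smooth, odd, increasing function, and let
$\psi=\vecl f(Z)$. Then, for every $t>1$,
\[
\sup_C\lambda_{\max}(\Omega_\psi(C))\ge(1-1/t)^3\,\frac{f(t)^2}{4t}.
\]
\end{prop}

So no damping is needed while the condition number of $e^Z$ is below
$e^{2u_*}\approx24.8$. At condition numbers $10^2$, $10^4$ and $10^8$, the
worst-case variance of the undamped coordinates is $1.04$, $1.47$ and $2.58$, and
$M(U)\sim U/4$ as $U\to\infty$. By part (ii), a uniform bound requires
$f(t)=O(\sqrt t)$. The growth rate of $f_0$ and $f_1$ is therefore the largest
possible.

\subsection{Non-Gaussian Data}

Inequality \eqref{eq:lip} involves no distributional assumption, and the
asymptotic bound extends with a scalar factor.

\begin{cor}\label{cor:ng}
Let the observations be i.i.d.\ with finite fourth moments, and let $\varepsilon$
be an observation that has been centered and multiplied by $\Sigma^{-1/2}$. The
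asymptotic covariance matrix of $\sqrt T(\hat\zeta-\zeta)$ is at most
$\varsigma I_d$, where
\[
\varsigma=\tfrac12\sup\{\var(\varepsilon'B\varepsilon):
B=B',\ \tr B=0,\ \|B\|=1\}.
\]
\end{cor}

For an elliptical distribution, $\varsigma$ is one third of the marginal
kurtosis. This is the usual correction to the variance of Fisher's $z$.

\section{Algorithms for $\zeta(C)$ and Its Inverse}\label{sec:alg}

Each direction can be computed by a fixed-point iteration that needs one
eigendecomposition per step.

\begin{prop}\label{prop:alg}
(i) Let $\kappa$ be the condition number of $C$ and $\eta=1/(1+\log\kappa)$. The
sequence $x_{(0)}=0$, $x_{(k+1)}=x_{(k)}+\eta\diag L(x_{(k)})$ satisfies
$\|x_{(k)}-x^*\|_\infty\le(1-\eta)^k\log\kappa$. Moreover,
$\|Z(C)\|_\op\le\log\kappa$.

(ii) Let $A$ be hollow with $\vecl A=\zeta(C)$, and let $Z=Z(C)$. The sequence
$Z_{(0)}=A$, $Z_{(k+1)}=Z_{(k)}+A-\off f(Z_{(k)})$ satisfies
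$\|Z_{(k)}-Z\|\le\{1-f'(r)\}^k\|A-Z\|$, where $r=\|Z\|_\op+\|A-Z\|$.
\end{prop}

The number of steps in (i) does not depend on $n$, given $\kappa$. In (ii), $C$
is recovered as $\corr(e^Z)$. If $f=f_1$ and $\|A\|_\op\le1.48$, then $Z=A$ and
no iteration is needed.

\section{Concluding Remarks}\label{sec:con}

An unrestricted range, invariance to ordering and a standard error that is free
of unknown parameters can be had together in every dimension. The standard error
is an upper bound, which by Proposition \ref{prop:imp} cannot be exact everywhere
when $n\ge3$. In return, the bound holds in finite samples and does not
deteriorate near singularity.

Three limitations remain. First, $\zeta$ departs from Fisher's $z$ at extreme
correlations. Proposition \ref{prop:undamped} shows that this is unavoidable for
transformations of the form $\vecl f(Z)$ when $n\ge4$. We do not know whether a
transformation of another form can satisfy \eqref{eq:main} and equal $z$ on all
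$2\times2$ diagonal blocks. Second, the one-sample interval in Corollary
\ref{cor:inf}(iii) needs $n^3=o(T)$ because of the bias, although the variance,
tail and normality results allow $n$ proportional to $T$. Third, the
finite-sample distribution theory assumes Gaussian data.

{\footnotesize
\begin{thebibliography}{99}\setlength{\itemsep}{0pt}
\bibitem{ah21} Archakov, I. and Hansen, P. R. (2021). A new parametrization of
correlation matrices. \emph{Econometrica} 89, 1699--1715.
\bibitem{ah26a} Archakov, I. and Hansen, P. R. (2026a). The generalized Fisher
transformation: finite-sample properties and inference. arXiv:2606.13864.
\bibitem{ah26b} Archakov, I. and Hansen, P. R. (2026b). Box--Cox transformations
of correlation matrices. arXiv:2611.09790.
\bibitem{bh} Bhatia, R. (1997). \emph{Matrix Analysis}. Springer.
\bibitem{bp} Bisson, O. and Pennec, X. (2025). Isometries and quotient geometry
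for log-Euclidean matrix metrics. arXiv:2511.13380.
\bibitem{bl} Bobkov, S. G. and Ledoux, M. (2000). From Brunn--Minkowski to
Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.}
10, 1028--1052.
\bibitem{ch} Chatterjee, S. (2009). Fluctuations of eigenvalues and second order
Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 1--40.
\bibitem{fi} Fisher, R. A. (1921). On the ``probable error'' of a coefficient of
correlation deduced from a small sample. \emph{Metron} 1, 3--32.
\bibitem{hmt} Halko, N., Martinsson, P. G. and Tropp, J. A. (2011). Finding
structure with randomness. \emph{SIAM Review} 53, 217--288.
\bibitem{ht} Hansen, P. R. and Tong, C. (2026). A balanced parametrization of
correlation matrices. arXiv:2610.14511.
\bibitem{hol} Holland, P. W. (1973). Covariance stabilizing transformations.
\emph{Ann. Statist.} 1, 84--92.
\bibitem{hot} Hotelling, H. (1953). New light on the correlation coefficient and
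its transforms. \emph{J. Roy. Statist. Soc. B} 15, 193--232.
\bibitem{kc} Kurowicka, D. and Cooke, R. (2003). A parameterization of positive
definite matrices in terms of partial correlation vines. \emph{Linear Algebra
Appl.} 372, 225--251.
\bibitem{mo} Mostow, G. D. (1955). Some new decomposition theorems for
semi-simple groups. \emph{Mem. Amer. Math. Soc.} 14, 31--54.
\bibitem{pb} Pinheiro, J. C. and Bates, D. M. (1996). Unconstrained
parametrizations for variance-covariance matrices. \emph{Stat. Comput.} 6,
289--296.
\bibitem{pr} Porta, H. and Recht, L. (1994). Conditional expectations and
operator decompositions. \emph{Ann. Global Anal. Geom.} 12, 335--339.
\bibitem{th} Thanwerdas, Y. (2024). Permutation-invariant log-Euclidean
geometries on full-rank correlation matrices. \emph{SIAM J. Matrix Anal. Appl.}
45, 930--953.
\bibitem{tp} Thanwerdas, Y. and Pennec, X. (2021). Geodesic of the
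quotient-affine metrics on full-rank correlation matrices. arXiv:2103.04621.
\bibitem{zw} Zwiernik, P. (2025). Entropic covariance models. \emph{Ann.
Statist.} 53.
\end{thebibliography}}

\appendix
\section*{Appendix of Proofs}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{lem}{0}\renewcommand{\thelem}{A.\arabic{lem}}

Fix a symmetric matrix $Z$ with eigenvalues $\lambda_1,\dots,\lambda_n$. Indices
$a,b,c$ refer to its eigenbasis, whereas ``diagonal'' and ``hollow'' always refer
to the original basis. Put $u_{ab}=(\lambda_a-\lambda_b)/2$. For a kernel $k$,
define $(k\circ Y)_{ab}=k_{ab}Y_{ab}$ and
$\mathcal T_k(A,B)_{ac}=\sum_bk_{abc}A_{ab}B_{bc}$. Even functions of $u$ are
read as kernels, extended by continuity at $u=0$. We write $\omega=u\coth u$ and
note that $\max(1,|u|)\le\omega\le1+|u|$. Along a smooth path through $Z$,
\begin{equation}\label{eq:DK}
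\frac{d}{dt}f(Z_t)=f^{[1]}\circ\dot Z,\qquad
\frac{d^2}{dt^2}f(Z_t)=f^{[1]}\circ\ddot Z+2\mathcal T_{f^{[2]}}(\dot Z,\dot Z),
\end{equation}
where $f^{[1]}$ and $f^{[2]}$ are the divided differences of $f$ at the
eigenvalues (Bhatia, 1997, Section V.3).

Let $\|\Delta\|_\Sigma=\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|$, a norm that is
invariant under congruence. Under normality,
$\sqrt T\,\Sigma^{-1/2}(\hat\Sigma-\Sigma)\Sigma^{-1/2}$ converges to a symmetric
Gaussian matrix $X$ with $\var\ip BX=2\|B\|^2$ for symmetric $B$. Suppose that
$\psi=\vecl F$ with $F$ hollow, so that $\|F\|^2=2|\psi|^2$. By the delta method,
\begin{equation}\label{eq:delta}
\text{the eigenvalues of $\Omega_\psi$ are the squared singular values of }
X\mapsto dF[\Sigma^{1/2}X\Sigma^{1/2}].
\end{equation}

\subsection*{The Parametrization and Its First Derivative}

Let $\Sigma=e^Z$, let $X$ be symmetric, let $\delta$ be diagonal, and put
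\begin{equation}\label{eq:Mt}
M_t=e^{-t\delta/2}\,\Sigma^{1/2}(I+tX)\Sigma^{1/2}\,e^{-t\delta/2}.
\end{equation}
At $t=0$ we have
$\dot M_{ab}=e^{(\lambda_a+\lambda_b)/2}(X_{ab}-\cosh u_{ab}\,\delta_{ab})$. The
divided difference of the logarithm is
$e^{-(\lambda_a+\lambda_b)/2}u_{ab}/\sinh u_{ab}$. Hence
\begin{equation}\label{eq:dlog}
\frac d{dt}\log M_t\Big|_{t=0}=\frac{u}{\sinh u}\circ X-\omega\circ\delta.
\end{equation}

\pf{Lemma \ref{lem:mostow}}
By \eqref{eq:dlog}, applied at $L(x)$, the map $x\mapsto-\diag L(x)$ has Jacobian
$H_{ij}=\ip{e_ie_i'}{\omega\circ e_je_j'}$. This matrix is symmetric, and
$H\succeq I$ because $\omega\ge1$. So the map is the gradient of a strongly
convex function and has exactly one zero. The zero is smooth in $C$ by the
implicit function theorem. For any hollow $Z$, the matrix $e^Z$ is a diagonal
rescaling of $\corr(e^Z)$, so uniqueness gives $Z(\corr(e^Z))=Z$. Also
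$\corr(e^{Z(C)})=C$. \qed

\pf{Theorem \ref{thm:bij}}
On the hollow matrices, $Z\mapsto\off f(Z)$ is the gradient of $\tr\Psi(Z)$,
where $\Psi(t)=\int_0^tf$. The Hessian $Y\mapsto\ip Y{f^{[1]}\circ Y}$ is
positive definite. Since $f$ is unbounded, $\tr\Psi(Z)\ge\Psi(\|Z\|_\op)$ grows
faster than linearly. The gradient of such a function is a diffeomorphism of the
space onto itself. Now apply Lemma \ref{lem:mostow}. \qed

\pf{Proposition \ref{prop:inv}}
Write $C=De^ZD$ with $D$ positive and diagonal. Conjugation by $P$, direct sums
and inversion preserve this form. They send $Z$ to $PZP'$, $Z_1\oplus Z_2$ and
$-Z$. The claims follow from uniqueness and the oddness of $f$. \qed

\medskip
Diagonal rescaling changes neither $Z$ nor $\|\Delta\|_\Sigma$. To study
derivatives we may therefore assume that $\Sigma=e^Z$ with $Z$ hollow. Along
$\Sigma^{1/2}(I+tX)\Sigma^{1/2}$, let $Y=\dot Z$, and let the diagonal matrix
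$\delta$ be the derivative of the log-scaling that keeps $Z_t$ hollow. By
\eqref{eq:dlog},
\begin{equation}\label{eq:X}
X=\cosh u\circ\delta+\frac{\sinh u}{u}\circ Y,\qquad\ip\delta Y=0.
\end{equation}
Every pair of a diagonal $\delta$ and a hollow $Y$ arises from exactly one $X$.

\begin{lem}\label{lem:key}
For real $\theta$, let $m_\theta(u)=2\theta\tanh(u)/u-\theta^2\sech^2u$. Then
\begin{equation}\label{eq:key}
\|X\|^2=\ip Y{m_\theta\circ Y}+\|X-\theta\sech u\circ Y\|^2.
\end{equation}
Moreover $m_\theta(0)=\theta(2-\theta)$,
\begin{equation}\label{eq:m}
m_\theta(u)-m_\theta(0)=\theta\tanh^2u\,\{\theta-2+2p(u)\},
\end{equation}
and $p$ is strictly decreasing on $(0,\infty)$.
\end{lem}

\begin{proof}
By \eqref{eq:X},
$\ip X{\sech u\circ Y}=\ip\delta Y+\ip Y{\frac{\tanh u}u\circ Y}$, and the first
term is zero. Expanding the square in \eqref{eq:key} gives the identity. Equation
\eqref{eq:m} follows from $(1-\tanh(u)/u)\coth^2u=1-p(u)$. With $v=2u$,
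\[
p(u)=\frac{2(\sinh v-v)}{v(\cosh v-1)}
=\frac{\sum_{k\ge1}\frac{2}{2k+1}\,v^{2k}/(2k)!}{\sum_{k\ge1}v^{2k}/(2k)!}.
\]
This is an average of the decreasing sequence $2/(2k+1)$, with weights that shift
towards larger $k$ as $v$ grows.
\end{proof}

\pf{Theorem \ref{thm:lip}}
The function $f'$ is even and nonincreasing in $|t|$. Among intervals of a given
length, its integral is therefore largest on the one centered at zero. Hence
$0<f^{[1]}_{ab}\le f(u_{ab})/u_{ab}$. Condition \eqref{eq:adm} says that
$f(u)^2\le u^2m_1(u)$, so
\begin{equation}\label{eq:f1}
(f^{[1]})^2\le m_1\le2/\omega.
\end{equation}
By \eqref{eq:DK} and \eqref{eq:key} with $\theta=1$,
\begin{equation}\label{eq:contr}
\|dF\|^2=\|\off(f^{[1]}\circ Y)\|^2\le\ip Y{m_1\circ Y}\le\|X\|^2.
\end{equation}
By \eqref{eq:delta} this is $\Omega_\zeta\preceq I_d$. At $Z=0$ we have
$dF=\off X$, which gives equality.

For \eqref{eq:lip}, multiply $\Sigma_1$ by a scalar so that $\bar y=0$. This does
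not change $\zeta$. Let $A=\log(\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2})$. The
path $\Sigma_t=\Sigma_0^{1/2}e^{tA}\Sigma_0^{1/2}$ has
$\|\dot\Sigma_t\|_{\Sigma_t}=\|A\|=|y|$. Integrate \eqref{eq:contr} along it.
\qed

\pf{Lemma \ref{lem:ex}}
The right side of \eqref{eq:adm} has derivative $2\tanh t\,(1+t^2\sech^2t)$. For
$t\ge0$ this is at least $2\tanh t=(f_0^2)'$, so $f_0$ satisfies \eqref{eq:adm}.
The function $f_0(t)=t(2t^{-2}\log\cosh t)^{1/2}$ is smooth, with $f_0'(0)=1$ and
$f_0'=\tanh t/f_0>0$. For $t>0$,
\[
f_0f_0''=\sech^2t-\tanh^2t/f_0^2\le0,
\]
because $f_0^2=\log(1+\sinh^2t)\le\sinh^2t$. The same formula shows that
$f_0''\to0$ at infinity.

Let $\tilde f$ be odd, equal to $t$ on $[0,1.5]$, and equal to
$\{2.25+1.8(t-1.5)\}^{1/2}$ for $t\ge1.5$. On $[0,1.5]$ it satisfies
\eqref{eq:adm} by \eqref{eq:m}, since $p(1.5)>1/2$. Beyond $1.5$ it does so
because $2\tanh1.5>1.8$. It is Lipschitz, and concave on $[-1.5,\infty)$. Let
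$f_1$ be its convolution with a smooth symmetric density supported on
$[-0.02,0.02]$. Jensen's inequality gives $0\le f_1\le\tilde f$ on $[0,\infty)$,
and the other requirements are immediate. \qed

\subsection*{Variance and Tails: Theorem \ref{thm:var}}

The centered sum of squares $S$ is Wishart with $T-1$ degrees of freedom. Its
density on the positive definite cone is
$\pi(S)\propto(\det S)^{N/2}\exp(-\frac12\tr\Sigma^{-1}S)$. Let
$\phi(S)=g(\zeta(S))$, which has finite moments by \eqref{eq:lip}. Fix
$s\in(0,1)$, and put $N_s=(1-s)N$ and $\ell(r)=e^{-r}-1+r$.

Let $S_0^{-1}S_1$ have eigenvalues $e^{y_k}$, and let $S_s=(1-s)S_0+sS_1$. Then
\[
\log\frac{\pi(S_s)}{\pi(S_0)^{1-s}\pi(S_1)^s}=\frac{sN}2\sum_kj(y_k),\qquad
j(y)=\frac1s\log(1-s+se^y)-y.
\]
We have $j(0)=j'(0)=0$ and
$j''(y)=(1-s)e^y/(1-s+se^y)^2\ge(1-s)e^{-|y|}$. Hence
$j(y_k)\ge(1-s)\ell(|y_k|)$. The ratio $\ell(r)/r^2=\int_0^1(1-t)e^{-tr}dt$ is
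decreasing, so $\sum_k\ell(|y_k|)\ge\ell(|y|)$. Also
$\phi(S_1)-\phi(S_0)\le|y|/\sqrt2$ by \eqref{eq:lip}. For $\lambda\ge0$ define
\[
\Lambda(\lambda)=\sup_{r\ge0}\bigl\{\lambda r/\sqrt2-\tfrac12N_s\ell(r)\bigr\},
\]
which is finite for $\lambda<N_s/\sqrt2$. The preceding bounds give
\[
e^{s\Lambda(\lambda)}\pi(S_s)\ge
\bigl\{e^{-s\lambda\phi(S_0)/(1-s)}\pi(S_0)\bigr\}^{1-s}
\bigl\{e^{\lambda\phi(S_1)}\pi(S_1)\bigr\}^s.
\]
The Pr\'ekopa--Leindler inequality states that if nonnegative measurable
functions satisfy $w((1-s)x_0+sx_1)\ge v_0(x_0)^{1-s}v_1(x_1)^s$ for all
$x_0,x_1$, then $\int w\ge(\int v_0)^{1-s}(\int v_1)^s$. Apply it with all
functions set to zero outside the cone. Jensen's inequality gives
$(\E e^{-s\lambda\phi/(1-s)})^{1-s}\ge e^{-s\lambda\E\phi}$, and therefore
\begin{equation}\label{eq:mgf}
\log\E e^{\lambda(\phi-\E\phi)}\le\Lambda(\lambda).
\end{equation}
The same bound holds for $-\phi$.

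As $\lambda\to0$ we have $\Lambda(\lambda)=\lambda^2/(2N_s)+o(\lambda^2)$, so
$\var\phi\le1/N_s$. Taking $g$ linear and letting $s\to0$ proves (i).

For (ii), take $\lambda=N_s\ell'(\sqrt2x)/\sqrt2$. The supremum that defines
$\Lambda$ is then attained at $r=\sqrt2x$, and Markov's inequality bounds the
probability by $\exp\{-\frac12N_s\ell(\sqrt2x)\}$. Let $s\to0$ and use
$\ell(r)\ge r^2/(2+r)$, which is equivalent to $(2+r)e^{-r}\ge2-r$. \qed

\subsection*{Bias and Normal Approximation: Theorem \ref{thm:clt}}

In this subsection $K$ is a constant that depends only on $\sup|f''|$ and may
change from line to line. For $\tau>0$ and positive definite $M$, let
$P=M(M+\tau I)^{-1}$ and $\bar P=I-P$, with eigenvalues $p_a$ and $\bar p_a$.
Write $\int$ for $\int_0^\infty d\tau/\tau$. Direct integration gives
\begin{equation}\label{eq:int}
\log M=\int\Bigl(P-\frac I{1+\tau}\Bigr),\qquad\int p_a\bar p_a=1,\qquad
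\int\tfrac12(p_a\bar p_b+\bar p_ap_b)=\omega_{ab},
\end{equation}
where $\omega$ is the kernel associated with $\log M$.

\begin{lem}\label{lem:hess}
Let $\phi$ be a linear combination of the elements of $\zeta$ whose coefficient
vector has norm one. At every $\Sigma$, the Hessian of $\phi$ with respect to the
norm $\|\cdot\|_\Sigma$ has operator norm at most $K$ and nuclear norm at most
$Kn^{3/2}$.
\end{lem}

\begin{proof}
Write $\phi=\ip B{f(Z)}$ with $B$ hollow and $\|B\|^2=1/2$. Assume $\Sigma=e^Z$,
and differentiate along $\Sigma^{1/2}(I+tX)\Sigma^{1/2}$.

\emph{Step 1: a weighted projection.} Let $\ip A{A'}_-=\ip A{\omega^{-1}\circ A'}$.
In this inner product, the orthogonal complement of the hollow matrices consists
of the matrices $\omega\circ\delta$ with $\delta$ diagonal. Let $\Pi$ be the
orthogonal projection on the hollow matrices. By \eqref{eq:X},
$\frac u{\sinh u}\circ X=Y+\omega\circ\delta$ is an orthogonal decomposition, so
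\[
\|\omega^{-1/2}\circ Y\|^2+\|\omega^{1/2}\circ\delta\|^2\le\|X\|^2.
\]
Thus $X\mapsto\omega^{-1/2}\circ Y$ and $X\mapsto\omega^{1/2}\circ\delta$ are
linear contractions.

Let $V$ be the second derivative at zero of $\log M_t$, with $M_t$ as in
\eqref{eq:Mt}, and let $\delta_2$ be the second derivative of the log-scaling. By
the chain rule and \eqref{eq:dlog}, $\ddot Z=V-\omega\circ\delta_2$. Since
$\ddot Z$ is hollow, $\ddot Z=\Pi V$. By \eqref{eq:f1}, the functional
$V\mapsto\ip B{f^{[1]}\circ\Pi V}$ has norm at most one with respect to
$\|\cdot\|_-$. So there is a matrix $B_1$, not depending on $X$, with
$\|B_1\|\le1$ and
\begin{equation}\label{eq:phi2}
\ddot\phi=\ip{B_1}{\omega^{-1/2}\circ V}+2\ip B{\mathcal T_{f^{[2]}}(Y,Y)}.
\end{equation}

\emph{Step 2: a formula for $V$.} By \eqref{eq:int}, $V=\int\ddot P$, with $P$
evaluated at $M_t$. Differentiation under the integral is valid because the
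derivatives of $P$ are $O(\min(\tau,1/\tau))$, locally uniformly in $t$. Put
$\Delta=\Sigma^{1/2}X\Sigma^{1/2}$ and $A_t=\bar Pe^{-t\delta/2}$. For all small
$t$,
\[
\dot P=\tau^{-1}\bar P\dot M\bar P=\Gamma-\Theta,\qquad
\Gamma=\tau^{-1}A_t\Delta A_t',\qquad
\Theta=\tfrac12(\bar P\delta P+P\delta\bar P).
\]
Let $J=P-\bar P$ and $Q=(P\bar P)^{1/2}$. At $t=0$ we find $\Gamma=QXQ$ and
$\dot A=-\dot P-\frac12\bar P\delta=-\Gamma+\frac12J\delta\bar P$. Consequently
\[
\dot\Gamma=-2QXPXQ+\tfrac12(J\delta\Gamma+\Gamma\delta J),\qquad
\dot\Theta=-\tfrac12(J\delta\dot P+\dot P\delta J),
\]
and so
\[
\ddot P=-2QXPXQ+(J\delta\Gamma+\Gamma\delta J)
-\tfrac12(J\delta\Theta+\Theta\delta J).
\]
The eigenvalues of $P$ and $J$ lie in $[-1,1]$. By \eqref{eq:int} and the
Cauchy--Schwarz inequality, $V$ is therefore the sum of $\mathcal T_{k_1}(X,X)$,
$\mathcal T_{k_2}(\delta,X)$, $\mathcal T_{k_3}(\delta,\delta)$ and the
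transposes of the last two, where
\[
|k_1|\le2,\qquad|k_2|\le1,\qquad|(k_3)_{abc}|\le\omega_{bc}/2.
\]

\emph{Step 3: the kernels are bounded after weighting.} We have
$\omega_{bc}\le1+|u_{ab}|+|u_{ac}|\le3\omega_{ab}\omega_{ac}$. Hence
$|(k_3)_{abc}|\le(\omega_{ab}\omega_{bc}\omega_{ac})^{1/2}$. Next, let $\varrho$
be the range of $\lambda_a,\lambda_b,\lambda_c$. Since $0<f^{[1]}\le1$, we have
$|f^{[2]}_{abc}|\le\min(\frac12\sup|f''|,1/\varrho)$. Also
$(\omega_{ab}\omega_{bc})^{1/2}\le1+\varrho/2$, so
$|f^{[2]}_{abc}|(\omega_{ab}\omega_{bc})^{1/2}\le K$. It follows that
\eqref{eq:phi2} is a sum of six quadratic forms of the type
\[
X\mapsto\sum_{a,b,c}\tilde B_{ac}\,k_{abc}\,(\mathcal LX)_{ab}\,
(\mathcal L'X)_{bc},\qquad\|\tilde B\|\le1,\quad|k|\le K,
\]
where each of $\mathcal L$ and $\mathcal L'$ is the identity or a contraction
from Step 1. As a bilinear form in $(\mathcal LX,\mathcal L'X)$, the sum is block
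diagonal in $b$. Each of its $n$ blocks is an $n\times n$ matrix with Frobenius
norm at most $K$, and hence with nuclear norm at most $K\sqrt n$. Composition
with contractions and symmetrization do not increase the operator or the nuclear
norm.
\end{proof}

\pf{Theorem \ref{thm:clt}}
Let $\nu=T-1$, let $G$ be a $\nu\times n$ matrix of independent standard normal
variables, and put $W=G'G/\nu$. Then $a'\hat\zeta$ is distributed as
$\psi(W):=a'\zeta(\Sigma^{1/2}W\Sigma^{1/2})$. By congruence invariance,
\eqref{eq:contr} and Lemma \ref{lem:hess} apply to $\psi$ in the norm
$\|\cdot\|_W$. Note that $\|\Delta\|_W\le\|W^{-1}\|_\op\|\Delta\|$.

By Halko, Martinsson and Tropp (2011, Proposition 10.4), if $\nu-n\ge4$ and
$t\ge1$, then
\[
\Pr\Bigl\{\lambda_{\min}(G'G)^{-1/2}\ge\frac{e\sqrt\nu}{\nu-n+1}\,t\Bigr\}
\le t^{-(\nu-n+1)}.
\]
Here $\nu-n\ge\max(8,\nu/2)$, so $\E\|W^{-1}\|_\op^4\le K$. The standard Gaussian
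tail bound for $\|G\|_\op$ gives $\E\|W\|_\op^2\le K$.

(i) Let $\Xi(W)$ be a smooth symmetric matrix function such that $\Xi$ and its
derivative $D\Xi$ are bounded. Gaussian integration by parts in the elements of
$G$ gives
\[
\E\ip{W-I}{\Xi(W)}
=\frac1\nu\E\sum_{i,j}\ip{e_ie_j'}{D\Xi[e_ie_j'W+We_je_i']}
=\frac1\nu\E\,\mathrm{Tr}(D\Xi\,\mathcal W).
\]
Here $\mathcal W(A)=AW+WA$, and $\mathrm{Tr}$ is the trace of an operator on the
symmetric matrices. Take $\Xi(W)=\nabla\psi(W_r)$, with $W_r=(1-r)I+rW$ and
$r<1$. Since $\|W_r^{-1}\|_\op\le\max(1,\|W^{-1}\|_\op)$ and $\mathcal W$ has
norm at most $2\|W\|_\op$,
\begin{align*}
|\E\psi(W)-\psi(I)|
&=\Bigl|\int_0^1\frac r\nu\,\E\,\mathrm{Tr}\{\nabla^2\psi(W_r)\mathcal W\}\,dr\Bigr|\\
&\le\frac{Kn^{3/2}}\nu\,\E\bigl\{\|W\|_\op\max(1,\|W^{-1}\|_\op^2)\bigr\}
\le\frac{Kn^{3/2}}T.
\end{align*}
Maximizing over $a$ proves (i).

(ii) Chatterjee (2009, Theorem 2.2) proves the following. Let $\chi$ be a $C^2$
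function of a standard Gaussian vector, with finite fourth moment and variance
$\sigma^2$. Its total variation distance from the normal law with the same mean
and variance is at most
\[
2\sqrt5\,\sigma^{-2}\,(\E|\nabla\chi|^4)^{1/4}\,
(\E\|\nabla^2\chi\|_\op^4)^{1/4}.
\]
Take $\chi(G)=\sqrt T\,\psi(W_\epsilon)$, where $W_\epsilon=W+\epsilon I$ and
$0<\epsilon\le1$. Along $G+tH$ with $\|H\|=1$ we have $\dot W=(G'H+H'G)/\nu$ and
$\ddot W=2H'H/\nu$. Since $\|GW_\epsilon^{-1/2}\|_\op\le\sqrt\nu$,
\[
\|\dot W\|_{W_\epsilon}\le2\nu^{-1/2}\|W^{-1}\|_\op^{1/2},\qquad
\|\ddot W\|_{W_\epsilon}\le2\nu^{-1}\|W^{-1}\|_\op.
\]
By \eqref{eq:contr} and Lemma \ref{lem:hess},
$|\nabla\chi|\le K\|W^{-1}\|_\op^{1/2}$ and
$\|\nabla^2\chi\|_\op\le KT^{-1/2}\|W^{-1}\|_\op$. This proves the bound for
$\chi$, uniformly in $\epsilon$. As $\epsilon\to0$, $\psi(W_\epsilon)$ converges
to $\psi(W)$ in $L^2$, by \eqref{eq:lip} and dominated convergence. The result
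follows because total variation distance is lower semicontinuous under weak
convergence. \qed

\subsection*{Proofs of the Remaining Results}

\pf{Corollary \ref{cor:inf}}
Part (i) is \eqref{eq:lip} with $\Sigma_0=\Sigma$ and $\Sigma_1=\hat\Sigma$.

In (ii), the two estimates have the same mean, so \eqref{eq:mgf} bounds the log
moment generating function of each coordinate of their difference by $2\Lambda$.
As before, each tail is at most $\exp\{-N\ell(x/\sqrt2)\}$. Take a union bound.

For (iii), let $z=\Phi^{-1}(1-\alpha/2)$, $v=N\var(a'\hat\zeta)\le1$ and
$b=\sqrt N|a'(\E\hat\zeta-\zeta)|\le K\sqrt{n^3/T}$. We may assume that
$b\le z/2$, since otherwise the claim is trivial for large $K_\alpha$. If
$v\le\alpha z^2/4$, Chebyshev's inequality bounds the probability of non-coverage
by $\alpha$. Otherwise $\sigma^2\ge\alpha z^2/4$, and Theorem \ref{thm:clt}(ii)
bounds it by
$2\{1-\Phi(z-b)\}+K_\alpha/\sqrt T\le\alpha+b+K_\alpha/\sqrt T$.

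Part (iv) is the bias--variance decomposition, combined with Theorems
\ref{thm:var}(i) and \ref{thm:clt}(i). \qed

\pf{Corollary \ref{cor:ng}}
For $|a|=1$, the derivative of $a'\zeta$ in the direction
$\Sigma^{1/2}X\Sigma^{1/2}$ is $\ip BX$ for a symmetric $B$. We have
$\|B\|^2\le1/2$ by \eqref{eq:contr}, and $\tr B=0$ by scale invariance. The
asymptotic variance is $\var(\varepsilon'B\varepsilon)\le\varsigma$. \qed

\pf{Proposition \ref{prop:tight}}
(i) The hollow matrices $Y$ that annihilate the $k$ exceptional eigenvectors form
a space of dimension at least $d-kn$. For such $Y$, take $\delta=0$ in
\eqref{eq:X}. Then $\|X\|\le\|Y\|\sinh(r)/r$. Also
$\ip{dF}Y=\ip Y{f^{[1]}\circ Y}\ge f'(r)\|Y\|^2$, so $\|dF\|\ge f'(r)\|Y\|$. The
claim follows from \eqref{eq:delta} and the Courant--Fischer theorem.

(ii) Integrate $|d\psi|^2\le\frac12\|X\|^2$ along the path $e^{tZ}$,
$0\le t\le1$. In the stated case, $f_1(Z)=Z$. \qed

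\medskip
The lower bounds all use one family of examples. For $\beta\in(0,1)$, let
\[
R=\begin{pmatrix}0&\sqrt\beta&\sqrt{1-\beta}&0\\
\sqrt\beta&0&0&\sqrt{1-\beta}\\
\sqrt{1-\beta}&0&0&-\sqrt\beta\\
0&\sqrt{1-\beta}&-\sqrt\beta&0\end{pmatrix},\qquad
E=\tfrac12\diag(1,-1,1,-1).
\]
Then $R^2=I$, and $RER$ has the same diagonal as $(1-2\beta)E$. The matrices
$E_0=(E+RER)/2$ and $E_1=(E-RER)/2$ respectively commute and anticommute with
$R$. They are orthogonal, their diagonal parts are $(1-\beta)E$ and $\beta E$,
and their squared norms are $1-\beta$ and $\beta$. For $n>4$ we append
independent variables, which leaves the calculations unchanged.

\pf{Proposition \ref{prop:undamped}}
If $U\le u_*$, take $\theta=1$. Otherwise take $\theta=2-2p(U)\in(1,2)$. In both
cases \eqref{eq:m} gives $m_\theta(u)\ge\theta(2-\theta)=1/M(U)$ for $|u|\le U$.
The upper bound in (i) then follows from \eqref{eq:key}.

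Now let $Z=UR$, $\delta=tE$ and $Y=\beta E_0-(1-\beta)E_1$. The matrix $Y$ is
hollow, with $\|Y\|^2=\beta(1-\beta)$. Writing $c=\cosh U$ and $s=\sinh(U)/U$,
equation \eqref{eq:X} becomes
\[
X=(t+\beta)E_0+\{ct-s(1-\beta)\}E_1.
\]
For $U>u_*$ we have $cs>2>\theta$, so some $\beta\in(0,1)$ solves
$c^2(\theta-1)\beta=(1-\beta)(cs-\theta)$. With $t=(\theta-1)\beta$, the last
term in \eqref{eq:key} vanishes. Since $m_\theta(U)=m_\theta(0)$, we get
$\|Y\|^2=M(U)\|X\|^2$. This completes (i).

For (ii), let $U>1$, $\beta=1/U$ and $t=(1-\beta)s/c\le1/U$. Then
$X=(t+\beta)E_0$, so $\|X\|\le2/U$. Moreover
\[
\|dF\|\ge\frac{\ip Y{f^{[1]}\circ Y}}{\|Y\|}
\ge\frac{f(U)}U\,(1-\beta)^{3/2}\beta^{1/2}.
\]
Hence $\|dF\|^2/\|X\|^2\ge(1-1/U)^3f(U)^2/(4U)$. \qed

\pf{Proposition \ref{prop:imp}}
(i) In any coordinates $\psi$, the matrix $\Omega_\psi^{-1}$ represents the same
Riemannian metric, a multiple of the quotient-affine metric. Normal coordinates
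for it at $I$ are given by $\vecl Z$ (Archakov and Hansen, 2026b). If
$\Omega_\psi\equiv I_d$, the metric is flat, so $\Omega_{\vecl Z}=I_d$ near $I$.
Take $Z=t(e_1e_2'+e_2e_1')$ with small $t>0$, and $Y=e_1e_3'+e_3e_1'$. By
\eqref{eq:key} and \eqref{eq:m}, every $X$ that produces $Y$ has
$\|X\|^2\ge m_1(t/2)\|Y\|^2>\|Y\|^2$. By \eqref{eq:delta}, this contradicts
$\Omega_{\vecl Z}=I_d$.

(ii) Take $\beta=1/2$, $C=I+\rho R$ and $X=E_0$, so that $\|X\|^2=1/2$. The
covariance matrix moves in the direction $CE_0$. Its diagonal part is $E/2$,
because $RE_0=(RE+ER)/2$ is hollow. The correlation matrix therefore moves in the
direction $CE_0-\frac14(EC+CE)=\frac12(CE_0-E_1)$. With
$b=\{h(1+\rho)-h(1-\rho)\}/2$,
\[
dh(C)=\tfrac12h'(C)CE_0-\frac b{2\rho}E_1.
\]
The inner product of this matrix with the hollow unit matrix $E_0-E_1$ is at
least $b/(4\rho)$. By \eqref{eq:delta},
$\lambda_{\max}(\Omega_\psi)\ge b^2/(8\rho^2)$. If $\psi$ is onto, then $h$ is
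unbounded on $(0,n]$. Hence $h(0+)=-\infty$, and $b\to\infty$ as $\rho\to1$. \qed

\pf{Proposition \ref{prop:alg}}
(i) Let $H$ be as in the proof of Lemma \ref{lem:mostow}. Its rows sum to one,
because $\omega\circ I=I$. For $i\ne j$, \eqref{eq:int} gives
$H_{ij}=\int P_{ij}\bar P_{ij}=-\int P_{ij}^2\le0$. Consider the box
$\mathcal B=[\log\lambda_{\min}(C),\log\lambda_{\max}(C)]^n$, which contains
zero. For $x\in\mathcal B$ we have $\|L(x)\|_\op\le\log\kappa$, so
$H_{ii}\le1+\log\kappa$. The Jacobian $I-\eta H$ of the iteration thus has
nonnegative elements and row sums $1-\eta$. On $\mathcal B$ the iteration is
therefore order preserving, and it contracts the maximum norm by the factor
$1-\eta$. At the upper corner of $\mathcal B$ we have $L\preceq0$, and at the
lower corner $L\succeq0$. So $\mathcal B$ is mapped into itself and contains the
fixed point $x^*$. Both claims follow.

(ii) Consider the ball of hollow matrices with center $Z$ and radius $\|A-Z\|$.
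On it, the Jacobian of the iteration is self-adjoint, with eigenvalues in
$[0,1-f'(r)]$ by \eqref{eq:DK}. The center is a fixed point. \qed

\end{document}
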